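\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbU}{\mathbb U}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fG}{\mathfrak G}
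\newcommand{\fM}{\mathfrak M}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Restricted Weyl relations]{Dissipative solutions to the Weyl commutation relations with arbitrary deficiency indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Restricted Weyl relations, deficiency indices, maximal dissipative extensions, metric graphs.}

\begin{abstract}
We show that every densely defined symmetric operator shifted by a unitary group has a maximal dissipative extension, in the same Hilbert space, that is shifted by the same group. Both deficiency indices may be infinite. We also classify all solutions to the restricted Weyl relations up to unitary equivalence. For finite indices we list the symmetric solutions and their covariant extensions as differentiation operators on metric graphs.
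\end{abstract}

\maketitle

\section{Introduction}

By the Stone--von Neumann theorem, two unitary groups that obey the Weyl relations are determined by one number, the multiplicity. Much more can happen if one of them is replaced by a semi-group of contractions. Let $U_t=e^{-itB}$ be a unitary group and $V_s=e^{is\widehat A}$ a semi-group of contractions, both strongly continuous. The \emph{restricted Weyl relations}
\begin{equation}\label{weyl}
V_sU_t=e^{ist}U_tV_s,\qquad t\in\bbR,\quad s\ge0,
\end{equation}
say that the maximal dissipative operator $A=\widehat A$ satisfies
\begin{equation}\label{cov}
U_t\Dom(A)=\Dom(A),\qquad U_t^*AU_t=A+tI,\qquad t\in\bbR.
\end{equation}
Any operator $A$ with the property \eqref{cov} will be called \emph{covariant}.

The following problems go back to J\o rgensen and Muhly \cite{J,JM}. They are discussed by Makarov and Tsekanovski\u{\i} in \cite{MT,MT16}.
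\begin{itemize}
\item[(A)] \emph{Does every covariant symmetric operator $\dot A$ have a covariant maximal dissipative extension?}
\item[(B)] \emph{Classify the pairs $(\widehat A,B)$ that solve \eqref{weyl}.}
\item[(C)] \emph{Classify the covariant symmetric operators and describe their covariant maximal dissipative extensions.}
\end{itemize}

The central result of \cite{MT}, Theorem 13.12, solves (B) when $\widehat A$ is a non-self-adjoint extension of a prime symmetric operator with deficiency indices $(1,1)$. The solutions are differentiation operators on four types of metric graphs. The same work treats (C) for indices $(1,1)$ and poses (B) for arbitrary indices. Semi-groups of isometries were classified by Bracci and Picasso \cite{BP}; see Sundar \cite{Su} for a multi-parameter version. The closest general result on (B) is the criterion for \eqref{weyl} in terms of the characteristic function in \cite[Theorem 20]{JM}, which we cite as it is reported in \cite{MT}.

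For finite indices, (A) follows from the Schauder theorem \cite[Theorem 5.4]{MT16}. If one index is finite, one can use invariant subspace theorems in Pontryagin spaces, see \cite{J,JM,N}. For arbitrary indices there is a covariant self-adjoint extension in a \emph{larger} space (Werner \cite{W}; see also Schm\"udgen \cite{Sch}), but the compression of the corresponding group need not be a semi-group. To the best of our knowledge, (A) has remained open when both indices are infinite. It is an instance of Phillips's problem on invariant maximal semi-definite subspaces \cite{Ph}, in a setting without the compactness that the fixed point arguments require.

In this paper we solve (A) and (B) with no assumption on the indices, and (C) for all finite indices.

The answer to (A) is yes (Theorem \ref{exist}). The same is true for densely defined dissipative operators and for dual pairs (Theorem \ref{dual}).

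The answer to (B) is a complete set of unitary invariants (Theorem \ref{main}). It consists of a Schr\"odinger multiplicity $d$, two self-adjoint operators $B_-$ and $B_+$ that record where waves enter and leave the system, and a triangular contraction $K$ from the entrances to the exits. All admissible values of the invariants occur. For indices $(1,1)$, the data $B_\pm$ and $K$ are numbers, and one recovers the four cases of \cite{MT}.

The answer to (C) is Theorem \ref{sym}. When an index is infinite, we show that every symmetric solution is a restriction of a model operator, but we do not classify these restrictions. Remark \ref{sharp} shows that pointwise boundary conditions no longer describe them.

The main new ingredient is the proof of Theorem \ref{exist}. It combines three devices known from other subjects: passing to a minimal closed set, as in Ellis's lemma on idempotents \cite{El}; restarting a weak solution, as in semiflow selection \cite{BFH}; and using Baire's theorem to turn weak convergence into strong convergence, as in \cite{DS}. The representation of $V_s$ by a propagator follows Howland \cite{H}. The solution of (B) uses the dilation geometry of Lax--Phillips \cite{LP} and Sz.-Nagy--Foia\c s \cite{SNF}.

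The paper is organized as follows.

$\bullet$ In Section \ref{s2} we embed a covariant symmetric operator in a Schr\"odinger representation.

$\bullet$ In Section \ref{s3} we introduce a compact space of kernels and find a multiplicative kernel in it.

$\bullet$ In Section \ref{s4} we solve Problem (A).

$\bullet$ In Sections \ref{s5} and \ref{s6} we construct the model operators and solve Problem (B).

$\bullet$ Section \ref{s7} deals with finite indices and metric graphs.

\smallskip
\emph{Notation.} All Hilbert spaces are separable, and $P_\cL$ is the orthogonal projection onto $\cL$. An operator is dissipative if $\Im(Af,f)\ge0$. In $L^2(\bbR;\cK)$ we write $\cQ$ for multiplication by $x$, $\cP=i\frac d{dx}$ on $W_2^1(\bbR;\cK)$, and
$$
(\bbV_sh)(x)=(e^{is\cP}h)(x)=h(x-s),\qquad \bbU_t=e^{-it\cQ}.
$$
For a measurable family of subspaces $G_x\subset\cK$, we let $L^2(G_x)$ be the space of those $h\in L^2(\bbR;\cK)$ with $h(x)\in G_x$ a.e.

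\section{Preliminaries and basic definitions}\label{s2}

The deficiency indices $(n_+,n_-)$ of a closed symmetric operator $\dot A$ are the codimensions of $\Ran(\dot A\pm iI)$. If $\dot A$ is densely defined, all its dissipative extensions are contained in $(\dot A)^*$.

The \emph{symmetric part} of a maximal dissipative operator $\widehat A$ is its restriction to $\{f\in\Dom(\widehat A):\Im(\widehat Af,f)=0\}$. It need not be densely defined. It contains every symmetric restriction of $\widehat A$, and by the Schwarz inequality it is contained in $(\widehat A)^*$. So it equals the restriction of $\widehat A$ to $\Dom(\widehat A)\cap\Dom((\widehat A)^*)$ whenever the latter is symmetric, as is assumed in \cite{MT}.

Let $W(s)$, $s\in\bbR$, be a weakly continuous positive definite operator function in $\cH$ with $W(0)=I$. Then $W$ is the compression of a unitary group acting in a space spanned by the orbits of $\cH$, and this \emph{minimal dilation} is unique up to isomorphism. A semi-group of contractions gives such a function by $W(s)=V_s$, $W(-s)=V_s^*$, $s\ge0$. See \cite[Ch.~I, Secs.~7, 8]{SNF}.

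We also recall that a bounded operator in $L^2(\bbR;\cK)$ commuting with $\bbU_t$ is multiplication by an operator function. This function is constant if the operator commutes with $\bbV_s$ as well.

\begin{lemma}\label{dil}
Let $W$ be as above, with $W(s)U_t=e^{ist}U_tW(s)$ for $s,t\in\bbR$. Then the minimal dilation of $W$ can be realized as the group $\bbV_s$ in a space $L^2(\bbR;\cK)\supset\cH$, in such a way that $U_t=\bbU_t|_\cH$.
\end{lemma}

\begin{proof}
Let $\widetilde V_s$ be the minimal dilation. Put $\widetilde U_t\widetilde V_sh=e^{-ist}\widetilde V_sU_th$ for $h\in\cH$. By the hypothesis this map preserves inner products. It therefore defines a strongly continuous unitary group that extends $U_t$ and satisfies $\widetilde V_s\widetilde U_t=e^{ist}\widetilde U_t\widetilde V_s$. Apply the Stone--von Neumann theorem.
\end{proof}

\begin{hypothesis}\label{hyp}
The operator $\dot A$ is closed, densely defined and symmetric in $\cH$, and it is covariant with respect to $U_t=e^{-itB}$.
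\end{hypothesis}

The next result is known \cite{W}. We include a short proof.

\begin{proposition}\label{werner}
Assume Hypothesis \ref{hyp}. Then $\cH$ can be embedded in a space $L^2(\bbR;\cK)$ so that $U_t=\bbU_t|_\cH$ and $\dot A\subset\cP$.
\end{proposition}

\begin{proof}
Let $\cW$ be the convex set of weakly continuous positive definite functions $W$ with $W(0)=I$ and
\begin{equation}\label{int}
W(s)f-W(r)f=i\int_r^sW(u)\dot Af\,du,\qquad f\in\Dom(\dot A).
\end{equation}
This set is not empty: $\dot A\oplus(-\dot A)$ has a self-adjoint extension, and we can compress the group it generates. Since $\|W(s)\|\le1$, \eqref{int} shows that the functions $W(\cdot)h$, $W\in\cW$, are equicontinuous for each $h\in\cH$. Hence $\cW$ is compact in the topology of pointwise weak convergence.

By \eqref{cov}, the commuting continuous affine maps $W(s)\mapsto e^{-ist}U_t^*W(s)U_t$ take $\cW$ into itself. By the Markov--Kakutani theorem they have a common fixed point $W$, to which we apply Lemma \ref{dil}. For $f\in\Dom(\dot A)$, \eqref{int} shows that $\bbV_sf-f-i\int_0^s\bbV_u\dot Af\,du$ is orthogonal to every $\bbV_r\cH$. By minimality it vanishes, so $\dot A\subset\cP$.
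\end{proof}

Fix such an embedding. Then $\cD=\Dom(\dot A)$ is a closed subspace of $W_2^1(\bbR;\cK)$, and $f'=-i\dot Af\in\cH$ for $f\in\cD$. Choose a countable dense subset $\cD_0\subset\cD$. Using continuous representatives, define for \emph{every} $x\in\bbR$
$$
\cH_x=\overline{\{f(x):f\in\cD\}}=\overline{\{f(x):f\in\cD_0\}},\qquad P_x=P_{\cH_x}.
$$
Since $\|P_xk\|^2=\sup_{f\in\cD_0}\big(2\Re(k,f(x))-\|f(x)\|^2\big)$, the family $P_x$ is measurable. Moreover,
\begin{equation}\label{fib}
\cH=L^2(\cH_x).
\end{equation}
Indeed, $\cH\subset L^2(\cH_x)$ because $\cD$ is dense in $\cH$. If $h\in L^2(\cH_x)\ominus\cH$, then $\int e^{-itx}(f(x),h(x))\,dx=0$ for all $t$ and all $f\in\cD_0$. Hence $h(x)\perp\cH_x$ a.e., and $h=0$.

\section{Transport kernels}\label{s3}

In this section we assume Hypothesis \ref{hyp} and keep the notation just introduced.

\begin{definition}
A \emph{transport} is a family of isometries $J_x:\cH_x\to\cL$, $x\in\bbR$, into a Hilbert space $\cL$, such that for each $f\in\cD$ the function $J_xf(x)$ is continuous and
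\begin{equation}\label{tr}
J_yf(y)-J_xf(x)=\int_x^yJ_rf'(r)\,dr,\qquad x<y.
\end{equation}
Its \emph{kernel} is the family of contractions $T(y,x)=J_y^*J_x:\cH_x\to\cH_y$. We denote by $\fG$ the set of all kernels of transports. We give it the weakest topology in which all functions $T\mapsto(T(y,x)v,w)$ are continuous.
\end{definition}

The inclusions $\cH_x\subset\cK$ form a transport, so $\fG\ne\emptyset$.

For $h\in\cH$ the function $(Jh)(x)=J_xh(x)$ is an a.e.\ limit of continuous functions $J_xf_n(x)$, $f_n\in\cD$. Thus the integral in \eqref{tr} makes sense, and $J$ is an isometry of $\cH$ into $L^2(\bbR;\cL)$. By \eqref{fib}, $J_xP_xk$ is measurable for $k\in\cK$. Hence $J_x^*$ is measurable and $(J^*\xi)(x)=J_x^*\xi(x)$.

\begin{lemma}\label{compact}
The space $\fG$ is compact and metrizable.
\end{lemma}

\begin{proof}
By \eqref{tr},
\begin{equation}\label{lip}
\|J_yf(y)-J_xf(x)\|\le\int_x^y\|f'(r)\|\,dr.
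\end{equation}
So for fixed $f,g\in\cD$ the functions $(x,y)\mapsto(T(y,x)f(x),g(y))$, $T\in\fG$, are uniformly bounded and equicontinuous. The topology is therefore generated by their values for rational $x,y$ and $f,g\in\cD_0$, and it is metrizable.

For the same reason, every sequence in $\fG$ has a subsequence $T_n$ such that $T_n(y,x)\to T(y,x)$ weakly for all $x,y$. The limit is a positive definite kernel with $T(x,x)=I$. Hence $T(y,x)=J_y^*J_x$ with isometries $J_x$ whose ranges span a Hilbert space $\cL$ (the Kolmogorov decomposition). The square of the left side of \eqref{lip} is a continuous function of the kernel, so \eqref{lip} holds for $J$. In particular, $J_xf(x)$ is continuous and $\cL$ is separable. Finally, \eqref{tr} is equivalent to
$$
\big(T(z,y)f(y)-T(z,x)f(x),v\big)=\int_x^y\big(T(z,r)f'(r),v\big)\,dr,\qquad z\in\bbR,\ v\in\cH_z.
$$
This identity passes to the limit by dominated convergence.
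\end{proof}

Let $S,T\in\fG$ come from transports $J_x^S$ and $J_x^T$, with values in $\cL_S$ and $\cL_T$, and let $a\in\bbR$. Glue these spaces along $\cH_a$:
$$
\cL=(\cL_S\ominus J_a^S\cH_a)\oplus\cH_a\oplus(\cL_T\ominus J_a^T\cH_a).
$$
Put $J_x=J_x^S$ for $x\le a$ and $J_x=J_x^T$ for $x\ge a$. This is a transport. We call its kernel $R=S\star_aT$ the \emph{splice} of $S$ and $T$ at $a$. For $x\le y$,
\begin{equation}\label{splice}
R(y,x)=\begin{cases}
S(y,x),&y\le a,\\
T(y,a)S(a,x),&x\le a\le y,\\
T(y,x),&a\le x,
\end{cases}
\end{equation}
and $R(x,y)=R(y,x)^*$. In particular, $S\star_aT$ is continuous in $S$ and in $T$ separately.

\begin{definition}
A \emph{test} $\tau$ consists of a number $\varepsilon>0$ and finitely many pairs $(x_i,v_i)$ with $v_i\in\cH_{x_i}$. A kernel $T$ \emph{passes} $\tau$ if, for every $i$,
\begin{equation}\label{test}
\|T(z,x_i)v_i-T(z,y)T(y,x_i)v_i\|\le\varepsilon\qquad\text{whenever } x_i\le y\le z.
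\end{equation}
For $\fM\subset\fG$, we write $\fM_\tau$ for the set of kernels in $\fM$ that pass $\tau$.
\end{definition}

\begin{lemma}\label{restart}
If $\fM\subset\fG$ is non-empty and closed under splicing, then $\fM_\tau\ne\emptyset$ for every test $\tau$.
\end{lemma}

\begin{proof}
Fix $T\in\fM$, with transport $J_x$. For $w\in\cH_a$ we have $T(z,a)w-T(z,y)T(y,a)w=J_z^*(I-J_yJ_y^*)J_aw$, so that
\begin{equation}\label{defect}
\|T(z,a)w-T(z,y)T(y,a)w\|^2\le\|w\|^2-\|T(y,a)w\|^2.
\end{equation}
The right side is upper semicontinuous in $y$, because
$$
\|T(y,a)w\|^2=\sup_{f\in\cD}\big(2\Re(J_aw,J_yf(y))-\|f(y)\|^2\big).
$$

We define points $a_0<a_1<\cdots$ and vectors $w_i^j\in\cH_{a_j}$, for those $i$ with $x_i\le a_j$. Start with $a_0=\min x_i$. Given $a_j$, put $w_i^j=v_i$ if $x_i=a_j$, and $w_i^j=T(a_j,a_{j-1})w_i^{j-1}$ if $x_i<a_j$. The function
$$
\delta_j(y)=\sum_{x_i\le a_j}\big(\|w_i^j\|^2-\|T(y,a_j)w_i^j\|^2\big)
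$$
is upper semicontinuous and vanishes at $a_j$. So the set
$$
\{y\ge a_j:\delta_j(y)\ge\varepsilon^2\}\cup\{x_i:x_i>a_j\}
$$
is closed and does not contain $a_j$. Let $a_{j+1}$ be its least element. If the set is empty, put $a_{j+1}=\infty$ and stop.

The quantity $\sum_{x_i\le a_j}\|w_i^j\|^2+\sum_{x_i>a_j}\|v_i\|^2$ does not increase with $j$. It drops by at least $\varepsilon^2$ whenever $a_{j+1}$ is finite and is not one of the $x_i$. Hence the process stops, say with $a_{q+1}=\infty$.

Let $R=(\cdots((T\star_{a_0}T)\star_{a_1}T)\cdots)\star_{a_q}T\in\fM$. Suppose $x_i\le y\le z$ and $a_j\le y<a_{j+1}$. Then $x_i\le a_j$. With $z'=\min(z,a_{j+1})$, \eqref{splice} gives
$$
R(z,x_i)v_i-R(z,y)R(y,x_i)v_i=R(z,z')\big[T(z',a_j)-T(z',y)T(y,a_j)\big]w_i^j.
$$
By \eqref{defect}, the squared norm of this vector is at most $\delta_j(y)<\varepsilon^2$.
\end{proof}

The weak limit of kernels that pass a test need not pass it. The next lemma is what lets us get around this.

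\begin{lemma}\label{minimal}
There is a non-empty compact set $\fM\subset\fG$ in which $\fM_\tau$ is dense for every test $\tau$.
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma, there is a set $\fM$ that is minimal among the non-empty compact subsets of $\fG$ closed under splicing. Put
$$
\fM'=\bigcap_\tau\overline{\fM_\tau}\subset\fM.
$$
Finitely many tests can be merged into one. So $\fM'$ is non-empty by Lemma \ref{restart} and compactness. By minimality, it suffices to show that $\fM'$ is closed under splicing.

Let $S_0,T_0\in\fM'$ and $a\in\bbR$, and let $\tau$ be a test. Fix $S\in\fM_\tau$. Form a test $\tau'$ with the same $\varepsilon$, replacing each pair $(x_i,v_i)$ that has $x_i\le a$ by $(a,S(a,x_i)v_i)$. We claim that
\begin{equation}\label{claim}
S\star_aT\in\fM_\tau\qquad\text{for all } T\in\fM_{\tau'}.
\end{equation}
Indeed, let $x_i\le y\le z$. If $y\ge a$, then \eqref{test} for $S\star_aT$ is one of the inequalities of $\tau'$ for $T$. If $z\le a$, it is one of the inequalities of $\tau$ for $S$. If $y<a<z$, the vector to be estimated is
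$$
T(z,a)\big[S(a,x_i)v_i-S(a,y)S(y,x_i)v_i\big],
$$
and its norm is at most $\varepsilon$. This proves \eqref{claim}.

Since $T_0\in\overline{\fM_{\tau'}}$, continuity in the second factor gives $S\star_aT_0\in\overline{\fM_\tau}$. This holds for every $S\in\fM_\tau$, and $S_0\in\overline{\fM_\tau}$. Continuity in the first factor now gives $S_0\star_aT_0\in\overline{\fM_\tau}$. As $\tau$ was arbitrary, $S_0\star_aT_0\in\fM'$.
\end{proof}

\begin{theorem}\label{mult}
There are a kernel $T\in\fG$ and a null set $Z\subset\bbR$ such that
\begin{equation}\label{ck}
T(z,x)=T(z,y)T(y,x)\qquad\text{for } x\le y\le z,\quad y\notin Z.
\end{equation}
\end{theorem}

\begin{proof}
Let $\fM$ be as in Lemma \ref{minimal}. Enumerate the pairs $(x,f(x))$, with $x$ rational and $f\in\cD_0$, as $(x_j,v_j)$. By Fatou's lemma the bounded functions
$$
\Phi_j(T)=\int_{x_j}^\infty\|T(y,x_j)v_j\|^2e^{-y}\,dy
$$
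are lower semicontinuous on the compact metric space $\fM$. By Baire's theorem each of them is continuous at the points of a dense $G_\delta$ set. Let $T\in\fM$ be a common point of continuity.

Let $\tau_n$ be the test with $\varepsilon=1/n$ and the first $n$ pairs. By Lemma \ref{minimal} there are $T_n\in\fM_{\tau_n}$ with $T_n\to T$. For each $j$, dominated convergence shows that $T_n(\cdot,x_j)v_j\to T(\cdot,x_j)v_j$ weakly in $L^2((x_j,\infty),e^{-y}dy;\cK)$. The norms converge because $\Phi_j(T_n)\to\Phi_j(T)$. So the convergence is strong. After passing to a diagonal subsequence, there is a null set $Z$ such that
$$
\|T_n(y,x_j)v_j-T(y,x_j)v_j\|\to0\qquad\text{whenever } y\notin Z,\ x_j\le y.
$$
For such $y$ and all $z\ge y$, the contractions $T_n(z,y)$ converge weakly to $T(z,y)$. We can therefore take the weak limit in \eqref{test} and obtain
$$
T(z,x_j)v_j=T(z,y)T(y,x_j)v_j.
$$
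Since $J_xf(x)$ is continuous in $x$, \eqref{ck} holds on $f(x)$ for all $x\le y$ and all $f\in\cD_0$. These vectors are dense in $\cH_x$.
\end{proof}

\section{Dissipative solutions to the commutation relations}\label{s4}

We can now answer Problem (A).

\begin{theorem}\label{exist}
Assume Hypothesis \ref{hyp}. Then, whatever its deficiency indices, $\dot A$ has a covariant maximal dissipative extension $\widehat A$ in $\cH$.
\end{theorem}

\begin{proof}
Let $T$ be the kernel from Theorem \ref{mult} and $J$ a corresponding transport. For $s\ge0$ put $V_s=J^*\bbV_sJ$, that is,
$$
(V_sh)(x)=T(x,x-s)h(x-s).
$$
These are contractions that depend strongly continuously on $s$ and satisfy \eqref{weyl}. By \eqref{ck}, $(V_sV_rh)(x)=(V_{s+r}h)(x)$ for almost every $x\notin Z+s$. So $V_s=e^{is\widehat A}$ with $\widehat A$ maximal dissipative and covariant.

If $f\in\cD$, then $Jf\in W_2^1(\bbR;\cL)$ and $(Jf)'=Jf'$ by \eqref{tr}. Hence, as $s\downarrow0$,
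$$
s^{-1}(V_sf-f)\to-J^*Jf'=i\dot Af.
$$
Thus $\dot A\subset\widehat A$.
\end{proof}

Symmetry is not essential. The following is a covariant version of Phillips's extension theorem for dual pairs.

\begin{theorem}\label{dual}
Let $A_+$ and $A_-$ be covariant operators such that $A_+$ is densely defined, $A_+$ and $-A_-$ are dissipative, and $A_-\subset A_+^*$. Then there is a covariant maximal dissipative operator $\widehat A$ with $A_+\subset\widehat A$ and $A_-\subset(\widehat A)^*$.

In particular, taking $\Dom(A_-)=\{0\}$, every densely defined covariant dissipative operator has a covariant maximal dissipative extension.
\end{theorem}

\begin{proof}
Let $\cF_\pm$ be the Hilbert space generated by the non-negative form $\pm2\Im(A_\pm f,f)$, and let $\Gamma_\pm:\Dom(A_\pm)\to\cF_\pm$ be the natural map. These forms are $U_t$-invariant and continuous in the graph norm. So $u_t^\pm\Gamma_\pm f=\Gamma_\pm U_tf$ defines strongly continuous unitary groups in $\cF_\pm$. Put
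$$
\widetilde\cH=L^2(\bbR_-;\cF_-)\oplus\cH\oplus L^2(\bbR_+;\cF_+),\qquad
\widetilde U_t=e^{-itx}u_t^-\oplus U_t\oplus e^{-itx}u_t^+.
$$
For $f_\pm\in\Dom(A_\pm)$ and $h_\pm\in W_2^1(\bbR_\pm;\cF_\pm)$ with $h_\pm(0)=\Gamma_\pm f_\pm$, consider the correspondence
$$
F=(h_-,\,f_++f_-,\,h_+)\longmapsto F^\sharp=(ih_-',\,A_+f_++A_-f_-,\,ih_+').
$$
Since $(A_+f_+,f_-)+(A_-f_-,f_+)$ is real,
$$
2\Im(F^\sharp,F)=\|h_-(0)\|^2+\|\Gamma_+f_+\|^2-\|\Gamma_-f_-\|^2-\|h_+(0)\|^2=0.
$$
So this is a symmetric linear relation with dense domain, and hence an operator. Its closure $\dot A$ satisfies Hypothesis \ref{hyp} with the group $\widetilde U_t$. Let $\widetilde A$ be the extension from Theorem \ref{exist}, and $\widetilde V_s=e^{is\widetilde A}$. Note that $\dot A\subset(\widetilde A)^*$ as well.

The right translates of a function in $C_0^\infty(\bbR_+;\cF_+)$ stay in $\Dom(\dot A)$ and solve the Cauchy problem for $\widetilde V_s$. Hence $L^2(\bbR_+;\cF_+)$ is invariant for $\widetilde V_s$. Likewise, $L^2(\bbR_-;\cF_-)$ is invariant for $\widetilde V_s^*$. It follows that $V_s=P_\cH\widetilde V_s|_\cH$ is a semi-group $e^{is\widehat A}$, and it satisfies \eqref{weyl}. Finally,
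$$
P_\cH\widetilde V_s(0,f_+,h_+)=V_sf_+,\qquad P_\cH\widetilde V_s^*(h_-,f_-,0)=V_s^*f_-.
$$
Differentiating at $s=0$ gives the two inclusions.
\end{proof}

\section{The model dissipative operators}\label{s5}

\begin{definition}
Let $B_\pm$ be self-adjoint operators in Hilbert spaces $\cE_\pm$ (possibly zero), with spectral measures $E_\pm$, and let $K:\cE_-\to\cE_+$ be a contraction. We call $\ft=(B_-,K,B_+)$ a \emph{causal triple} if
\begin{equation}\label{causal}
E_+((-\infty,x))\,K\,E_-((x,\infty))=0,\qquad x\in\bbR.
\end{equation}
The triple is \emph{pure} if the measures $(E_-(\cdot)e,e)$ and $(E_+(\cdot)Ke,Ke)$ coincide only for $e=0$. Two triples are \emph{equivalent} if there are unitary maps $w_\pm:\cE_\pm\to\cE_\pm'$ with $w_\pm B_\pm=B_\pm'w_\pm$ and $w_+K=K'w_-$.
\end{definition}

Let $\ft$ be a causal triple and $d\in\{0,1,\dots,\infty\}$, where $\bbC^\infty$ stands for $\ell^2$. Let $\cK_0$ be the Hilbert space generated by the non-negative form
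$$
\|e_-\|^2+2\Re(Ke_-,e_+)+\|e_+\|^2,\qquad e_\pm\in\cE_\pm.
$$
Then $\cE_\pm$ are subspaces that together span $\cK_0$, and $K=P_{\cE_+}|_{\cE_-}$. Put $\cK=\cK_0\oplus\bbC^d$ and
$$
G_-(x)=E_-((x,\infty))\cE_-,\qquad G_+(x)=E_+((-\infty,x))\cE_+.
$$
Condition \eqref{causal} says that $G_-(x)\perp G_+(x)$. Define
\begin{equation}\label{model}
\cY_x=\cK\ominus\big(G_-(x)\oplus G_+(x)\big),\qquad \cH_{\ft,d}=L^2(\cY_x),\qquad \cD_\pm=L^2(G_\pm(x)).
\end{equation}

We have $L^2(\bbR;\cK)=\cD_-\oplus\cH_{\ft,d}\oplus\cD_+$. Since $G_+$ increases and $G_-$ decreases, $\bbV_{\pm s}\cD_\pm\subset\cD_\pm$ for $s\ge0$. Therefore the compression
\begin{equation}\label{modelV}
(V_sh)(x)=P_{\cY_x}h(x-s),\qquad h\in\cH_{\ft,d},\quad s\ge0,
\end{equation}
is a semi-group of contractions. Together with the restriction of $\bbU_t$ it satisfies \eqref{weyl}.

\begin{definition}
Write $V_s=e^{is\widehat\cP}$. We call $(\widehat\cP,\cQ)$ in $\cH_{\ft,d}$ the \emph{canonical pair} associated with $(\ft,d)$. The symmetric part of $\widehat\cP$ is denoted by $\dot\cP$.
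\end{definition}

Informally, a wave moves to the right. Its component in $E_-(dx)\cE_-$ is admitted to the system at the point $x$, and its component in $E_+(dx)\cE_+$ is emitted there.

\begin{lemma}\label{pure}
The following are equivalent:
\begin{itemize}
\item[(a)] $\bbV_s$ is the minimal dilation of the semi-group \eqref{modelV};
\item[(b)] no non-zero $k\in\cK$ is orthogonal to $\cY_x$ for a.e.\ $x$;
\item[(c)] $\ft$ is pure.
\end{itemize}
\end{lemma}

\begin{proof}
The orthogonal complement of $\bigvee_s\bbV_s\cH_{\ft,d}$ reduces both $\bbU_t$ and $\bbV_s$. So it has the form $L^2(\bbR;\cK')$, and $\cK'$ is the set of vectors orthogonal to almost all $\cY_x$. Thus (a) and (b) are equivalent.

A vector $k$ lies in $\cK'$ if and only if
\begin{equation}\label{kk}
\|k\|^2=\|P_{G_-(x)}k\|^2+\|P_{G_+(x)}k\|^2\qquad\text{for a.e. } x.
\end{equation}
If \eqref{kk} holds, letting $x\to\mp\infty$ gives $k\in\cE_-\cap\cE_+$, so that $Kk=k$. Then \eqref{kk} says that the spectral measures of $k$ for $B_-$ and $B_+$ coincide. Conversely, suppose that the spectral measures of $e\in\cE_-$ and $Ke$ coincide. Then $\|Ke\|=\|e\|$, so $Ke=e$, and $k=e$ satisfies \eqref{kk} off a countable set.
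\end{proof}

\section{The classification theorem}\label{s6}

The following result solves Problem (B). It removes the assumptions on the symmetric part of $\widehat A$ from \cite[Theorem 13.12]{MT}.

\begin{theorem}\label{main}
Let $U_t=e^{-itB}$ and $V_s=e^{is\widehat A}$ satisfy \eqref{weyl}. Then $(\widehat A,B)$ is unitarily equivalent to the canonical pair associated with a pure causal triple $\ft$ and some $d\in\{0,1,\dots,\infty\}$. The number $d$ and the equivalence class of $\ft$ form a complete set of unitary invariants of the pair. Moreover:
\begin{itemize}
\item[(i)] the symmetric part of $\widehat A$ has deficiency indices $(\dim\cE_+,\dim\cE_-)$;
\item[(ii)] the unitary part of $V_s$ acts in $L^2(\bbR;\bbC^d)$, so the symmetric part is prime if and only if $d=0$;
\item[(iii)] the pair is irreducible if and only if either $d=1$ and $\cE_\pm=\{0\}$, or $d=0$ and $\ft$ is non-zero and is not an orthogonal sum of two non-zero triples.
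\end{itemize}
\end{theorem}

\begin{proof}
\emph{Existence.} By Lemma \ref{dil} we may assume that $\cH\subset L^2(\bbR;\cK)$, that $U_t=\bbU_t|_\cH$, and that $\bbV_s$ is the minimal dilation of $V_s$. Put
\begin{equation}\label{Dpm}
\cD_+=\bigvee_{s\ge0}(\bbV_s-V_s)\cH,\qquad \cD_-=\bigvee_{s\ge0}(\bbV_{-s}-V_s^*)\cH.
\end{equation}
The semi-group law shows that $\cD_-$, $\cH$ and $\cD_+$ are mutually orthogonal, and that $\bbV_{\pm s}\cD_\pm\subset\cD_\pm$ for $s\ge0$. By minimality the three spaces span $L^2(\bbR;\cK)$.

They also reduce $\bbU_t$. So $P_{\cD_\pm}$ is multiplication by a projection-valued function $\Pi_\pm(x)$. For each $s>0$ we have $\Pi_+(x-s)\le\Pi_+(x)$ a.e. Hence each function $(\Pi_+(x)k,k)$ has a non-negative distributional derivative. Using a countable dense set of vectors $k$, we see that $\Pi_+$ is non-decreasing on a set of full measure. After a change on a null set, it is non-decreasing and strongly left continuous on $\bbR$. In the same way, we may take $\Pi_-$ non-increasing and strongly right continuous.

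Let $G_\pm(x)=\Ran\Pi_\pm(x)$. Then $G_-(x)\perp G_+(x)$ for a.e.\ $x$. For any $x'<x''$ we can choose such a point between them, so $G_+(x')\perp G_-(x'')$. By one-sided continuity, $G_-(x)\perp G_+(x)$ for all $x$.

If $k$ belongs to $G_+(x)$ for all $x$, then $L^2(\bbR)\otimes k$ is a shift-invariant subspace of $\cD_+$, and $k=0$ by minimality. The same holds for $G_-$. Therefore, with $\cE_\pm=\overline{\bigcup_xG_\pm(x)}$, there are self-adjoint operators $B_\pm$ in $\cE_\pm$ such that
$$
G_-(x)=E_-((x,\infty))\cE_-,\qquad G_+(x)=E_+((-\infty,x))\cE_+.
$$
Put $K=P_{\cE_+}|_{\cE_-}$ and $d=\dim\big(\cK\ominus(\cE_-\vee\cE_+)\big)$. Then $\ft=(B_-,K,B_+)$ is causal, $\cH=\cH_{\ft,d}$, and $V_s$ is given by \eqref{modelV}. The triple is pure by Lemma \ref{pure}.

\emph{Uniqueness.} Equivalent data clearly give equivalent pairs. For the converse, note that in a canonical pair the spaces \eqref{Dpm} are contained in the spaces $\cD_\pm$ of \eqref{model}. If $\ft$ is pure, then the dilation is minimal, so these inclusions are equalities.

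Let $w$ be a unitary equivalence between the canonical pairs of $(\ft,d)$ and $(\ft',d')$, with both triples pure. It extends to the minimal dilations by $\bbV_sh\mapsto\bbV_swh$. The extension intertwines both $\bbV_s$ and $\bbU_t$, so it is a constant unitary map $w_0:\cK\to\cK'$. By \eqref{Dpm} it takes $\cD_\pm$ onto $\cD_\pm'$. Hence $w_0G_\pm(x)=G_\pm'(x)$ for a.e.\ $x$, and then for all $x$ by one-sided continuity. The restrictions $w_\pm=w_0|_{\cE_\pm}$ give an equivalence of the triples, and $d=d'$.

(i) Let $\dot A$ be the symmetric part and $C=(\widehat A-iI)(\widehat A+iI)^{-1}$. The identity
$$
\|(\widehat A+iI)f\|^2-\|(\widehat A-iI)f\|^2=4\Im(\widehat Af,f)
$$
gives $\Ker(I-C^*C)=\Ran(\dot A+iI)$. Hence $\Ker(I-CC^*)=C\Ker(I-C^*C)=\Ran(\dot A-iI)$. So $n_+$ and $n_-$ are the ranks of $I-C^*C$ and $I-CC^*$.

The Cayley transform $\widetilde C$ of $\cP$ is the minimal unitary dilation of $C$, and $\widetilde C^{\pm1}|_{\cD_\pm}$ are unilateral shifts whose multiplicities are these two ranks \cite[Ch.~II, Secs.~1, 2; Ch.~III, Secs.~8, 9]{SNF}. The minimal unitary extensions of these shifts act in
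\begin{equation}\label{span}
\bigvee_{s\in\bbR}\bbV_s\cD_\pm=L^2(\bbR;\cE_\pm),
\end{equation}
where $\widetilde C$ has spectral multiplicity $\dim\cE_\pm$. This proves (i).

(ii) A vector $h\in\cH$ lies in the unitary part if and only if $\bbV_sh\in\cH$ for all $s\in\bbR$. This means that $h$ is orthogonal to both spaces \eqref{span}.

(iii) The construction of the canonical pair respects orthogonal sums. By Lemma \ref{pure}, sums and summands of pure triples are pure, and non-zero data with $\ft$ pure give a non-zero space. So (iii) follows from existence and uniqueness.
\end{proof}

Combining Theorems \ref{exist} and \ref{main}, we obtain a model for all symmetric solutions.

\begin{corollary}\label{allsym}
Assume Hypothesis \ref{hyp}. Then there are a pure causal triple $\ft$, a number $d$, and a unitary map of $\cH$ onto $\cH_{\ft,d}$ that takes $B$ to $\cQ$ and $\dot A$ to a restriction of $\dot\cP$.
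\end{corollary}

\section{Differentiation operators on metric graphs}\label{s7}

Let $x_1<\dots<x_r$ divide $\bbR$ into open intervals $I_0,\dots,I_r$, and let $\cY_0,\dots,\cY_r$ be Hilbert spaces. Let $\bbY$ be the metric graph with $\dim\cY_j$ parallel copies of the edge $I_j$, so that $L^2(\bbY)=\bigoplus_jL^2(I_j;\cY_j)$ and $W_2^1(\bbY)=\bigoplus_jW_2^1(I_j;\cY_j)$. Given contractions $\Theta_j:\cY_{j-1}\to\cY_j$, let $\widehat D(\Theta)=i\frac d{dx}$ on the functions $f\in W_2^1(\bbY)$ with
\begin{equation}\label{bc}
f(x_j+)=\Theta_jf(x_j-),\qquad j=1,\dots,r.
\end{equation}
Integration by parts gives, for $f\in W_2^1(\bbY)$,
\begin{equation}\label{green}
2\Im(if',f)=\sum_j\big(\|f(x_j-)\|^2-\|f(x_j+)\|^2\big).
\end{equation}
So $\widehat D(\Theta)$ is dissipative. Its symmetric part $\dot D(\Theta)$ is given by the additional conditions $f(x_j-)\in\Ker(I-\Theta_j^*\Theta_j)$.

The operator $\widehat D(\Theta)$ generates the semi-group
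\begin{equation}\label{graphV}
(V_sh)(x)=\Theta_j\cdots\Theta_{l+1}h(x-s),\qquad x\in I_j,\quad x-s\in I_l.
\end{equation}
Indeed, $f=\int_0^\infty e^{-s}V_sh\,ds$ satisfies $f'+f=h$ on the edges and \eqref{bc} at the vertices. So the generator of \eqref{graphV} is a restriction of $\widehat D(\Theta)$, and the two coincide by maximality.

Now let $\ft$ be a causal triple with finite-dimensional $\cE_\pm$. Take $\{x_j\}=\spec(B_-)\cup\spec(B_+)$ and put
$$
\cE_\pm^j=E_\pm(\{x_j\})\cE_\pm,\qquad K_j=E_+(\{x_j\})K|_{\cE_-^j}.
$$
Condition \eqref{causal} says that $K$ is block lower triangular, and the $K_j$ are its diagonal blocks. The space $\cY_x$ in \eqref{model} takes a constant value on each $I_j$, which we denote by $\cY_j$.

\begin{proposition}\label{finite}
In this situation $\widehat\cP=\widehat D(\Theta)$ with $\Theta_j=P_{\cY_j}|_{\cY_{j-1}}$. The triple is pure if and only if $\|K_j\|<1$ for all $j$. For a pure triple, $\Theta_j$ is a partial isometry if and only if $K_j=0$, and then $\Ker\Theta_j=\cE_+^j$ and $\Ker\Theta_j^*=\cE_-^j$.
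\end{proposition}

\begin{proof}
Let $x\le y\le z$ and $v\in\cY_x$. Then $v\perp G_-(y)$, so $v-P_{\cY_y}v\in G_+(y)\subset G_+(z)$. Hence $P_{\cY_z}v=P_{\cY_z}P_{\cY_y}v$, and \eqref{modelV} takes the form \eqref{graphV}.

Suppose that $e\ne0$ and $Ke$ have the same spectral measure. Let $x_j$ be its leftmost atom and $e_j=E_-(\{x_j\})e$. By triangularity $E_+(\{x_j\})Ke=K_je_j$, so $\|K_je_j\|=\|e_j\|\neq0$. Conversely, if $\|K_je_j\|=\|e_j\|$ for some $0\ne e_j\in\cE_-^j$, then $Ke_j=K_je_j$ and $\ft$ is not pure.

Finally, \eqref{model} gives
\begin{equation}\label{vertex}
\cY_{j-1}\oplus\cE_-^j=\cY_j\oplus\cE_+^j.
\end{equation}
The map $\Theta_j$ is a partial isometry exactly when $P_{\cY_{j-1}}$ and $P_{\cY_j}$ commute. By \eqref{vertex} this happens exactly when the projections onto $\cE_\pm^j$ commute, that is, when $K_j$ is a partial isometry. For $\|K_j\|<1$ this means $K_j=0$. In that case $\cE_-^j\perp\cE_+^j$, and the kernels are read off from \eqref{vertex}.
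\end{proof}

Thus the covariant maximal dissipative operators whose symmetric part is prime with finite indices $(m,n)$ are differentiation operators on finite graphs. The graph has at most $m+n$ vertices. The pair $(\widehat A,B)$ is classified by two Hermitian matrices and an $m\times n$ block triangular contraction with strictly contractive diagonal blocks.

\begin{remark}
Let $m=n=1$ and $d=0$. Then $B_-=\mu$ and $B_+=\nu$ are numbers, and up to equivalence $K=k\in[0,1]$. Causality forces $k=0$ if $\nu<\mu$, and purity forces $k<1$ if $\nu=\mu$. The possibilities that remain are the cases of \cite[Definition 13.6]{MT}:
$$
\begin{array}{llll}
\text{I}^*:&\mu\ne\nu,\ k=0;\qquad&\text{I}:&\mu=\nu,\ 0\le k<1;\\
\text{II}:&\mu<\nu,\ k=1;&\text{III}:&\mu<\nu,\ 0<k<1.
\end{array}
$$
\end{remark}

To treat symmetric operators we need a rigidity property. We may always assume that two graphs have the same vertices, by adding vertices with $\Theta_j=I$.

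\begin{lemma}\label{rigid}
Let $w$ be a unitary equivalence between $(\dot D(\Theta),\cQ)$ and $(\dot D(\Theta'),\cQ)$. Then $w$ acts on each $I_j$ as a constant unitary map $w_j$. Moreover, $w_j\Theta_j=\Theta_j'w_{j-1}$ for all $j$ in each of the following cases:
\begin{itemize}
\item[(a)] $w$ takes $\widehat D(\Theta)$ to $\widehat D(\Theta')$;
\item[(b)] all $\Theta_j$ and $\Theta_j'$ are partial isometries.
\end{itemize}
\end{lemma}

\begin{proof}
Since $w$ intertwines the position operators, it is multiplication by a function $w(x)$. For $\varphi\in C_0^\infty(I_j)$ and $v\in\cY_j$ we have $(\varphi\,wv)'=\varphi'\,wv$. So $w$ is constant on $I_j$. It remains to compare the boundary conditions. In case (b), those for $\dot D(\Theta)$ determine the initial space of $\Theta_j$ and the action of $\Theta_j$ on it.
\end{proof}

The last theorem solves Problem (C) for finite indices.

\begin{theorem}\label{sym}
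Assume Hypothesis \ref{hyp}, and let $\dot A$ have finite deficiency indices $(m,n)$.
\begin{itemize}
\item[(i)] The pair $(\dot A,B)$ is unitarily equivalent to $(\dot\cP,\cQ)$ in $\cH_{\ft,d}$, for some $d$ and some causal triple $\ft$ with $\dim\cE_+=m$, $\dim\cE_-=n$ and $K_j=0$ for all $j$. The number $d$ and the class of $\ft$ are unique, and all such data occur. The operator $\dot A$ is prime if and only if $d=0$.
\item[(ii)] The covariant maximal dissipative extensions of $\dot\cP$ are precisely the operators given by
$$
f(x_j+)=(\Theta_j+C_j)f(x_j-),\qquad j=1,\dots,r,
$$
where $C_j:\cE_+^j\to\cE_-^j$ is an arbitrary contraction, extended by zero to $\cY_{j-1}$.
\item[(iii)] Such an extension is unique if and only if $\spec(B_-)\cap\spec(B_+)=\emptyset$. A covariant self-adjoint extension exists if and only if $B_-$ and $B_+$ are unitarily equivalent.
\end{itemize}
\end{theorem}

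\begin{proof}
(i) We use the embedding and the notation of Section \ref{s2}. The operator $(\dot A)^*$ is covariant. So $U_t$ is a strongly continuous group on $\Dom((\dot A)^*)$ in the graph norm, with norm at most $1+|t|$. On the finite-dimensional space $\Dom((\dot A)^*)/\cD$ it induces a group $e^{-itX}$, and $X$ has real spectrum. Let $x_1<\dots<x_r$ be this spectrum.

For $\psi\in C_0^\infty(I_j)$ write $\psi(x)=\int\check\psi(t)e^{-itx}dt$. Then $\psi(B)$ induces $\int\check\psi(t)e^{-itX}dt$ on the quotient. This matrix involves only the derivatives of $\psi$ at the points $x_l$, so it is zero. Hence
\begin{equation}\label{loc}
\psi(B)\Dom((\dot A)^*)\subset\cD.
\end{equation}

Let $\varphi\in C_0^\infty(I_j)$ and $k\in\cK$. Since $\dot A\subset\cP$, the function $g(x)=\varphi(x)P_xk$ belongs to $\Dom((\dot A)^*)$, and $((\dot A)^*g)(x)=i\varphi'(x)P_xk$. Taking $\psi=1$ on the support of $\varphi$ in \eqref{loc}, we get $g\in\cD$. Thus $(\varphi P_xk)'=\varphi'P_xk$ for all such $\varphi$, so $P_x$ is a.e.\ constant on $I_j$. Call its range $\cY_j$.

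Then $\cH=L^2(\bbY)$. Being closed, $\cD$ contains all functions in $W_2^1(\bbY)$ that vanish at the vertices. So $\cD$ is determined by the closed subspace of vertex values $(f(x_1),\dots,f(x_r))$. This subspace is invariant under multiplication by $(e^{-itx_1},\dots,e^{-itx_r})$, and therefore it equals $\bigoplus_j\cH_{x_j}$. Here $\cH_{x_j}\subset\cY_{j-1}\cap\cY_j$. Consequently $\dot A=\dot D(\Theta)$, where $\Theta_j:\cY_{j-1}\to\cY_j$ is the partial isometry $P_{x_j}|_{\cY_{j-1}}$.

Apply Theorem \ref{main} to $\widehat D(\Theta)$. We obtain $d$ and a pure triple with $\dim\cE_+=m$ and $\dim\cE_-=n$. By Lemma \ref{rigid}(a), the vertex maps of the canonical pair are partial isometries. So $K_j=0$ by Proposition \ref{finite}.

Conversely, every such triple is pure, and its operator $\dot\cP$ is densely defined and covariant, with indices $(m,n)$. If two sets of such data give equivalent pairs $(\dot\cP,\cQ)$, then by Lemma \ref{rigid}(b) they give equivalent pairs $(\widehat\cP,\cQ)$. So uniqueness and the criterion for primeness follow from Theorem \ref{main}.

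(ii) Integration by parts shows that $\Dom((\dot\cP)^*)$ consists of the functions $f\in W_2^1(\bbY)$ with $\Theta_j\Theta_j^*f(x_j+)=\Theta_jf(x_j-)$ for all $j$. Put
$$
a=\sum_jP_{\cE_+^j}f(x_j-),\qquad b=\sum_jP_{\cE_-^j}f(x_j+).
$$
The map $f\mapsto(a,b)$ identifies $\Dom((\dot\cP)^*)/\Dom(\dot\cP)$ with $\cE_+\oplus\cE_-$. By \eqref{green}, $2\Im((\dot\cP)^*f,f)=\|a\|^2-\|b\|^2$. So the maximal dissipative extensions are given by $b=Ca$, where $C:\cE_+\to\cE_-$ is a contraction. The self-adjoint ones correspond to unitary $C$.

The group $\bbU_t$ acts on $(a,b)$ as $e^{-itB_+}\oplus e^{-itB_-}$. Hence the extension is covariant if and only if $CB_+=B_-C$, that is, $C=\bigoplus_jC_j$. This proves (ii), and (iii) follows.
\end{proof}

\begin{remark}\label{sharp}
The description by pointwise conditions can fail as soon as one index is infinite. In $\bigoplus_{n\ge1}L^2((-\infty,4^{-n}))$, let $\dot A_1=i\frac d{dx}$ with the conditions $f_n(4^{-n})=0$. It has indices $(\infty,0)$. Since $|f_n(0)|\le2^{-n}\|f_n'\|$, the functional $\phi(f)=\sum_nf_n(0)$ is continuous in the graph norm. It is also invariant under $e^{-it\cQ}$. So $\dot A=\dot A_1|_{\Ker\phi}$ satisfies Hypothesis \ref{hyp}, with indices $(\infty,1)$.

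Extend all functions by zero and take $\cK=\ell^2$. The finitely supported sequences with zero sum are dense in $\ell^2$. Hence $\dot A$ and $\dot A_1$ have the same spaces $\cH_x$ for every $x$, although $\dot A\ne\dot A_1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} L. Bracci and L. E. Picasso, \emph{On the Weyl algebras for systems with semibounded and bounded configuration space}, J. Math. Phys. \textbf{47} (2006), 112102.

\bibitem{BFH} D. Breit, E. Feireisl and M. Hofmanov\'a, \emph{Solution semiflow to the isentropic Euler system}, Arch. Ration. Mech. Anal. \textbf{235} (2020), 167--194.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. \textbf{170} (2009), 1417--1436.

\bibitem{El} R. Ellis, \emph{Distal transformation groups}, Pacific J. Math. \textbf{8} (1958), 401--405.

\bibitem{H} J. S. Howland, \emph{Stationary scattering theory for time-dependent Hamiltonians}, Math. Ann. \textbf{207} (1974), 315--335.

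\bibitem{J} P. E. T. J\o rgensen, \emph{Selfadjoint operator extensions satisfying the Weyl commutation relations}, Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 266--269.

\bibitem{JM} P. E. T. J\o rgensen and P. S. Muhly, \emph{Self adjoint extensions satisfying the Weyl operator commutation relations}, J. Analyse Math. \textbf{37} (1980), 46--99.

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Scattering Theory}, Academic Press, New York, 1967.

\bibitem{MT16} K. A. Makarov and E. Tsekanovski\u{\i}, \emph{On dissipative and non-unitary solutions to operator commutation relations}, arXiv:1503.03422.

\bibitem{MT} K. A. Makarov and E. Tsekanovski\u{\i}, \emph{Representations of commutation relations in Dissipative Quantum Mechanics}, arXiv:2101.10923.

\bibitem{N} M. A. Na\u{\i}mark, \emph{On commuting unitary operators in spaces with indefinite metric}, Acta Sci. Math. (Szeged) \textbf{24} (1963), 177--189.

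\bibitem{Ph} R. S. Phillips, \emph{The extension of dual subspaces invariant under an algebra}, Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960), 1961, 366--398.

\bibitem{Sch} K. Schm\"udgen, \emph{On the Heisenberg commutation relation. I}, J. Funct. Anal. \textbf{50} (1983), 8--49.

\bibitem{Su} S. Sundar, \emph{Representations of the weak Weyl commutation relation}, arXiv:2205.03657.

\bibitem{SNF} B. Sz.-Nagy and C. Foia\c s, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.

\bibitem{W} R. Werner, \emph{Dilations of symmetric operators shifted by a unitary group}, J. Funct. Anal. \textbf{92} (1990), 166--176.

\end{thebibliography}

\end{document}
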